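\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hB}{h^B_{\mathrm{top}}}
\newcommand{\hP}{h^P_{\mathrm{top}}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmin}{\lambda_{\min}(f)}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Measures of maximal entropy on continua]{Every continuum of positive entropy in a smooth invertible surface system has a measure of maximal entropy}
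\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Zhang found a non-invertible $C^\infty$ surface map with a smooth curve that has no measure of maximal entropy. We prove that for diffeomorphisms the opposite holds, and that connectedness is what matters. For a $C^\infty$ diffeomorphism of a closed surface, every compact connected set of positive entropy, and every countable union of such sets, carries a measure of maximal Bowen and packing entropy. The entropies of these sets can accumulate only at zero.

The main step is a variational principle for all $C^{1+\alpha}$ surface diffeomorphisms. The Bowen, packing and topological entropies of an arbitrary continuum, invariant or not, coincide. They equal the supremum of the entropies of the homoclinic classes whose stable manifolds the continuum crosses or contains.

As an application, under a $C^\infty$ surface diffeomorphism the length of every smooth curve has an exponential growth rate. This rate is zero or the entropy of a homoclinic class.
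\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\emph{Unless stated otherwise, $M$ is a closed connected Riemannian surface with distance $d$, and $f$ is a $C^r$ diffeomorphism of $M$ with $1<r\le\infty$.} We write $\E$ for the set of ergodic invariant Borel probability measures, and $\E^+$ for those $\nu\in\E$ whose entropy $h_\nu(f)$ is positive. Put
$$\lmin=\min_{\pm}\ \lim_{n\to\infty}\frac1n\log\sup_{x\in M}\|D_xf^{\pm n}\|,\qquad \lmin/\infty=0 .$$

Invariant measures of maximal entropy of $f$ are by now well understood. They exist when $r=\infty$, by Newhouse \cite{New89}, and when $\htop(f)>\lmin/r$, by Burguet \cite{Bur}. They may fail to exist below this threshold \cite{Buz}. Above it, Buzzi, Crovisier and Sarig \cite{BCS} proved that only finitely many of them are ergodic. Lin and Tian \cite{LT} recently showed that a transitive $f$ of positive entropy has at most one, for every $r>1$.

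For subsets that are not invariant, Feng and Huang \cite{FH} expressed the Bowen entropy $\hB(f,Z)$ and the packing entropy $\hP(f,Z)$ of an analytic set $Z$ as
\begin{equation}\label{FH}
\hB(f,Z)=\sup_{\mu(Z)=1}\underline h_\mu(f),\qquad \hP(f,Z)=\sup_{\mu(Z)=1}\overline h_\mu(f).
\end{equation}
Here $\mu$ runs over all Borel probability measures, and $\underline h_\mu,\overline h_\mu$ are the lower and upper entropies recalled in \S\ref{prelim}. Wang and Zhang \cite{WZ} began the study of the maximizers.

\begin{definition}
A measure $\mu$ with $\mu(Z)=1$ is a \emph{measure of maximal Bowen entropy} for $Z$ if $\underline h_\mu(f)=\hB(f,Z)>0$. It is a \emph{measure of maximal packing entropy} for $Z$ if $\overline h_\mu(f)=\hP(f,Z)>0$.
\end{definition}

They asked whether smoothness produces such measures on natural subsets, as it does on the whole space. Their evidence was negative. Every system of positive entropy has Borel subsets without such measures, and a certain $C^\infty$ map of the square has a straight segment without them \cite[Theorem 1.4 and Example 1.2]{WZ}. That map is not invertible. We show that for diffeomorphisms the answer is positive, for a class of sets much larger than smooth curves.

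A \emph{continuum} is a nonempty compact connected set. A \emph{$\sigma$-continuum} is a countable union of continua. Continuous images of intervals, nonempty open sets and submanifolds of $M$ are all $\sigma$-continua.

\begin{theorem}\label{smooth}
Let $f$ be a $C^\infty$ diffeomorphism of a closed surface.
\begin{enumerate}
\item The Bowen and packing entropies of every $\sigma$-continuum $Z$ are equal. If they are positive, then $Z$ has a measure that is of maximal Bowen entropy and of maximal packing entropy.
\item For every $\chi>0$, the entropies of $\sigma$-continua take only finitely many values in $[\chi,\infty)$.
\end{enumerate}
\end{theorem}

By contrast, the entropies of arbitrary compact subsets fill the interval $[0,\htop(f)]$ \cite{HYZ}.

Theorem \ref{smooth} comes from a formula for the entropy of a continuum. For $x\in M$ and $Z\subset M$, let
$$W^s(x)=\Big\{y:\limsup_{n\to\infty}\frac1n\log d(f^nx,f^ny)<0\Big\},\qquad W^s(Z)=\bigcup_{z\in Z}W^s(z).$$
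Define $W^u$ in the same way using $f^{-1}$. A \emph{saddle orbit} is a hyperbolic periodic orbit $O$ of saddle type, and $\HC(O)$ denotes its homoclinic class. An \emph{arc of $W^s(O)$} always means a compact interval in one of the immersed lines $W^s(p)$, $p\in O$, and likewise for $W^u(O)$.

A \emph{box} is the image of $[-1,1]^2$ under a $C^1$ chart defined on a neighbourhood of this square. In the coordinates $(u,s)$ of a box, a \emph{vertical graph} is a set $\{u=g(s)\}$, where $g:[-1,1]\to(-1,1)$ is $C^1$. \emph{Horizontal graphs} are defined symmetrically.

\begin{definition}
A continuum $C$ \emph{crosses} $W^s(O)$ if, in some box, an arc of $W^s(O)$ is a vertical graph, and a subcontinuum of $C$ contained in the box has points strictly on both sides of this graph. We say that $C$ \emph{captures} $O$ if it crosses $W^s(O)$ or contains $W^s(p)$ for some $p\in O$.
\end{definition}

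No transversality is required. Both notions are unchanged when $C$ is replaced by $f^nC$. In what follows $\sup\emptyset=0$.

\begin{theorem}\label{VP}
Let $r>1$. For every continuum $C\subset M$,
\begin{align*}
\hB(f,C)=\hP(f,C)=\htop(f,C)&=\sup\{h_\nu(f):\nu\in\E,\ \nu(W^s(C))>0\}\\
&=\sup\{\htop(f,\HC(O)): C\text{ captures }O\}.
\end{align*}
\end{theorem}

Thus the entropy of a non-invariant continuum is computed by \emph{invariant} measures. By countable stability, the Bowen and packing entropies of a $\sigma$-continuum $Z$ also agree, and we denote their common value by $h(Z)$. The existence problem has the following answer in finite smoothness.

\begin{theorem}\label{exist}
Let $r>1$, and let $Z$ be a $\sigma$-continuum with $h(Z)>0$. The following are equivalent.
\begin{enumerate}
\item $Z$ has a measure of maximal Bowen entropy.
\item Some $\nu\in\E$ satisfies $\nu(W^s(Z))>0$ and $h_\nu(f)=h(Z)$.
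\end{enumerate}
A measure as in (1) is also of maximal packing entropy. If $r\in\{2,3,\dots,\infty\}$ and $h(Z)>\lmin/r$, then (1) and (2) hold. For these $r$ and any $\chi>\lmin/r$, the function $h$ takes only finitely many values in $[\chi,\infty)$.
\end{theorem}

\begin{cor}\label{cor}
Let $r>1$.
\begin{enumerate}
\item If $f$ is transitive, then every $\sigma$-continuum $Z$ has $h(Z)=0$ or $h(Z)=\htop(f)$. When $h(Z)>0$, the set $Z$ has a measure of maximal Bowen entropy if and only if $f$ has an invariant measure of maximal entropy.
\item The entropy of an invariant continuum is the supremum of the entropies of the homoclinic classes it contains. It is zero if the continuum contains no periodic point or contains no arc.
\end{enumerate}
\end{cor}

Our last theorem concerns lengths. Thurston \cite{Thu} showed that the minimal lengths in the homotopy classes $[f^n\gamma]$ of a simple closed curve grow at one of finitely many exponential rates. We obtain a counterpart for the actual lengths of an arbitrary smooth curve.

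\begin{theorem}\label{length}
Let $f$ and $\gamma:[0,1]\to M$ be $C^\infty$. Put $\Gamma=\gamma([0,1])$ and $\ell_n=\int_0^1\|(f^n\circ\gamma)'(t)\|\,dt$. Then
$$\lim_{n\to\infty}\frac1n\log^+\ell_n=h(\Gamma).$$
In particular the limit exists, and the growth rates of smooth curves can accumulate only at $0$.

Suppose $h(\Gamma)>0$, and let $m_n$ be the normalized arc length measure of $f^n\circ\gamma$. Every limit point of $\frac1n\sum_{k=1}^nf^{-k}_*m_n$ is a convex combination of the measures of maximal entropy of finitely many classes $\HC(O)$, where $\Gamma$ captures $O$ and $\htop(f,\HC(O))=h(\Gamma)$. If $f$ is transitive, this sequence converges to the measure of maximal entropy of $f$.
\end{theorem}

Invertibility cannot be dropped from Theorem \ref{smooth}, by the example of Wang and Zhang. The other hypotheses are needed too.

\begin{example}\label{ex}
Each of the following has positive entropy and no measure of maximal Bowen entropy.
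\begin{enumerate}
\item A connected Borel set, for a $C^\infty$ diffeomorphism of the sphere.
\item A continuum, for a $C^r$ surface diffeomorphism with any given finite $r>1$.
\item An arc, for a $C^\infty$ diffeomorphism of $S^2\times S^1$. For this diffeomorphism the entropies of continua fill an interval.
\end{enumerate}
\end{example}

Let us compare these results with earlier work. By Newhouse \cite{New88} and Yomdin \cite{Yom}, the \emph{supremum} of the growth rates of smooth curves is $\htop(f)$ when $r=\infty$. Zang \cite{Zang} extended this to the range $\htop(f)\ge r^{-1}\lim\frac1n\log\sup\|Df^n\|$ and determined the upper growth rate of curves of full entropy. Lower bounds from hyperbolic measures are also known: see Cogswell \cite{Cog}, and \cite{Zang} for unstable manifolds and homoclinic classes. In Burguet's construction of SRB measures \cite{BurSRB}, Yomdin theory is used to make an expanding smooth curve meet a stable lamination.

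The new point here is the \emph{upper} bound for an individual set, which needs no smoothness of the set. If $f^nC$ passes near several stable leaves of a hyperbolic measure without crossing them, it must leave along the stable direction. If this happens for infinitely many $n$, pulling back shows that $C$ contains a whole stable manifold. So a measure that $C$ does not capture meets the limits of $f^nC$ in only countably many stable leaves, and it contributes no entropy relative to these limits.

Arguments with rectangles bounded by invariant manifolds come from \cite{RRTU,BCS}, and are applied to continuous paths in \cite{LT}. Our entropy estimate is Misiurewicz's argument \cite{Mis}, in the relative form of Ledrappier and Walters \cite{LW}, carried out over the space of compact sets.

We leave the following open.

\begin{question}
Let $f$ and $\gamma$ be $C^r$ with $r<\infty$. Does $\frac1n\log\ell_n$ converge to $h(\Gamma)$ whenever $h(\Gamma)$ exceeds $r^{-1}\lim\frac1n\log\sup\|Df^n\|$?
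\end{question}

The paper is organized as follows. In \S\ref{prelim} we state the known results that we use. In \S\ref{basic} we study how a continuum meets a stable lamination. Theorem \ref{VP} is proved in \S\ref{sVP}. Theorems \ref{smooth} and \ref{exist} and Corollary \ref{cor} are proved in \S\ref{sexist}, and Theorem \ref{length} in \S\ref{slength}. Example \ref{ex} is constructed in \S\ref{sex}.

\section{Preliminaries}\label{prelim}

\subsection{Entropies of subsets and measures}

Let $d_n(x,y)=\max_{0\le k<n}d(f^kx,f^ky)$, and let $B_n(x,\eps)$ be the open $d_n$-ball. Let $s_n(\eps,Z)$ be the largest cardinality of a subset of $Z$ whose points are at mutual $d_n$-distance at least $\eps$. Then
$$\htop(f,Z)=\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\log s_n(\eps,Z).$$
The Bowen entropy $\hB(f,Z)$ is the limit as $\eps\to0$ of the infimum of those $s>0$ for which $Z$ has countable covers by balls $B_{n_i}(x_i,\eps)$ with $\min n_i$ arbitrarily large and $\sum e^{-sn_i}\le1$. In particular,
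\begin{equation}\label{liminf}
\hB(f,Z)\le\lim_{\eps\to0}\liminf_{n\to\infty}\frac1n\log s_n(\eps,Z).
\end{equation}
For a Borel probability measure $\mu$, put
$$\underline h_\mu(x,\eps)=\liminf_{n\to\infty}-\frac1n\log\mu(B_n(x,\eps)),\qquad \underline h_\mu(f)=\lim_{\eps\to0}\int\underline h_\mu(x,\eps)\,d\mu(x).$$
Define $\overline h_\mu(f)$ in the same way with $\limsup$. For the definition of $\hP$ see \cite{FH}. We use only \eqref{FH} and the following facts.

\begin{itemize}
\item[(E1)] One has $\hB\le\hP\le\htop$. For $\hB$ and $\hP$, the entropy of a countable union is the supremum of the entropies of its members \cite[Proposition 2.1]{FH}.
\item[(E2)] Let $\mu$ be of maximal Bowen entropy for $Z$, and let $Y\subset Z$ be analytic with $\mu(Y)>0$. Then the normalized restriction $\mu_Y$ satisfies $\underline h_{\mu_Y}(f)=\hB(f,Y)=\hB(f,Z)$ \cite[Lemma 3.3]{WZ}.
\item[(E3)] If $\nu\in\E$, then $\lim_{\eps\to0}\underline h_\nu(x,\eps)=h_\nu(f)$ for $\nu$-a.e.\ $x$ \cite{BK}.
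\end{itemize}

For a finite Borel partition $\cP$, write $\cP^n=\bigvee_{k=0}^{n-1}f^{-k}\cP$, and let $\partial\cP$ be the union of the boundaries of its atoms.

\subsection{Hyperbolic measures and homoclinic classes}

The sets $W^s(x)$ are the classes of a Borel equivalence relation, and $fW^s(x)=W^s(fx)$. We call them stable manifolds. For compact $C$, the set $W^s(C)$ is analytic, hence universally measurable.

By Ruelle's inequality, each $\nu\in\E^+$ has one positive and one negative Lyapunov exponent. We write $\nu\sim O$ if, for $\nu$-a.e.\ $x$, the manifold $W^s(x)$ meets $W^u(O)$ transversally at some point and $W^u(x)$ meets $W^s(O)$ transversally at some point. This is part of the homoclinic relation, an equivalence relation on ergodic hyperbolic measures of saddle type, saddle orbits included. The class $\HC(O)$ is the closure of the union of the saddle orbits related to $O$.

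The following facts hold for $r>1$; see \cite{Kat} and \cite[Section 2]{BCS}. Let $\nu\in\E^+$.

\begin{itemize}
\item[(H1)] For $\nu$-a.e.\ $x$, the sets $W^s(x)$ and $W^u(x)$ are injectively immersed $C^1$ lines. There are compact sets of measure arbitrarily close to $1$ on which local stable and unstable arcs through $x$ are transverse at $x$, have size bounded below, and vary continuously in the $C^1$ topology.
\item[(H2)] There is a saddle orbit $O\sim\nu$. For any such orbit, $\supp\nu\subset\HC(O)$. For every saddle orbit, $\HC(O)\subset\overline{W^s(O)}\cap\overline{W^u(O)}$.
\item[(H3)] If $O\sim\nu$, then for $\nu$-a.e.\ $x$ every compact arc of $W^s(x)$ is a $C^1$ limit of arcs of $W^s(O)$. The same holds for unstable manifolds \cite[Lemma 2.7]{BCS}.
\end{itemize}

We also use the classical inclination lemma, in the following form.

\begin{itemize}
\item[(H4)] Let $p,q$ belong to a saddle orbit, and let a vertical graph $S$ be an arc of $W^s(p)$. Let $\Delta$ be a $C^1$ arc meeting $W^u(q)$ transversally at an interior point. Then for large $n$ with $f^np=q$, the set $f^{-n}\Delta$ contains a vertical graph $S_n$, and $S_n\to S$ uniformly. The symmetric statement holds for $f^{-1}$ and horizontal graphs.
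\end{itemize}

\subsection{Results that depend on the degree of smoothness}

These are not used in the proof of Theorem \ref{VP}.

\begin{itemize}
\item[(S1)] If $\chi>\lmin/r$, the measures $\nu\in\E^+$ with $h_\nu(f)\ge\chi$ fall into finitely many classes of the homoclinic relation \cite[Theorem 5.2]{BCS}.
\item[(S2)] Let $r\in\{2,3,\dots,\infty\}$ and $\alpha>\lmin/r$. Suppose that $\nu_k\in\E^+$ converge to $\mu$ and that $h_{\nu_k}(f)\to h$. Then $\mu=(1-\beta)\mu_0+\beta\mu_1$ for some invariant probability measures $\mu_0,\mu_1$ and some $\beta\in[0,1]$ with
$$h\le\beta h_{\mu_1}(f)+(1-\beta)\alpha .$$
This is \cite[Main Theorem]{Bur}, applied to $f$ or $f^{-1}$ and projected from the projective bundle to $M$. For $r=\infty$ it holds with $\beta=1$ \cite{New89}.
\item[(S3)] Let $r=\infty$. Each homoclinic class of positive entropy supports exactly one invariant measure of maximal entropy for that class. If $f$ is transitive with positive entropy, then $f$ has exactly one invariant measure of maximal entropy \cite[Theorem 2 and Main Theorem]{BCS}.
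\item[(S4)] Let $f$ and $\gamma:[0,1]\to M$ be $C^\infty$. For every $\delta>0$ there are $\eps,A>0$ such that, for all $x$ and $n$,
$$\int_{\gamma^{-1}B_n(x,\eps)}\|(f^n\circ\gamma)'(t)\|\,dt\le Ae^{\delta n}.$$
This is Yomdin's local volume estimate \cite{Yom,Gro}.
\end{itemize}

\section{Basic properties concerning continua and stable manifolds}\label{basic}

Let $\mathcal C$ be the compact space of nonempty compact subsets of $M$, with the Hausdorff metric. For a continuum $C$, let $\Omega(C)\subset\mathcal C$ be the set of limit points of the sequence $(f^nC)_{n\ge0}$. It is compact and $f$-invariant.

We shall often use that a connected subset of a box with points on both sides of a vertical or horizontal graph meets that graph.

\begin{lemma}\label{capture}
Suppose that a continuum $C$ captures a saddle orbit $O$.
\begin{enumerate}
\item At least one of $\overline{W^u(O)}$ and $\overline{W^s(O)}$ is covered by finitely many members of $\Omega(C)$. In particular, so is $\HC(O)$.
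\item One has $\nu(W^s(C))>0$ for every $\nu\in\E^+$ with $\nu\sim O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\in O$ be such that $C$ contains $W^s(p)$ or crosses an arc of $W^s(p)$. For $q\in O$, let $K_q\in\Omega(C)$ be a limit point of $f^nC$ along those $n$ with $f^np=q$.

If $W^s(p)\subset C$, then $W^s(q)\subset K_q$ for every $q$, which gives (1). Moreover, $\supp\nu\subset\overline{W^s(O)}$ is covered by finitely many iterates of $C$. So $\nu(C)>0$, which gives (2).

Otherwise, a subcontinuum of $C$ in some box has points strictly on both sides of a vertical graph $S$ that is an arc of $W^s(p)$. It then meets every vertical graph close enough to $S$. By (H4), if an arc $\Delta$ meets $W^u(q)$ transversally, then
$$f^nC\cap\Delta\ne\emptyset\quad\text{for all large $n$ with $f^np=q$.}$$
Taking arbitrarily short arcs $\Delta$ through a point of $W^u(q)$, we get $W^u(q)\subset K_q$. This proves (1). For $\nu$-a.e.\ $x$ we can take $\Delta\subset W^s(x)$, and then $x\in f^nW^s(C)$ for some $n$. Since $\nu$ is invariant, (2) follows.
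\end{proof}

\begin{lemma}\label{box}
Let $\nu\in\E^+$. Every stable manifold and every unstable manifold is $\nu$-null. Moreover, any open set $N$ with $\nu(N)>0$ contains a box $B$ with the following property. There is a compact set $\Lambda\subset\operatorname{int}B$ with $\nu(\Lambda)>0$, each $x\in\Lambda$ lies on a vertical graph $V(x)\subset W^s(x)$, and for every saddle orbit $O\sim\nu$:
\begin{enumerate}
\item each $V(x)$ is a uniform limit of vertical graphs that are arcs of $W^s(O)$;
\item $\Lambda$ lies strictly between two disjoint horizontal graphs that are arcs of $W^u(O)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\nu(W^s(x))>0$, Egorov's theorem gives a set $A$ of positive measure with $\operatorname{diam}f^nA\to0$. Then $\nu$ has an atom, which is impossible for $\nu\in\E^+$. Unstable manifolds are treated in the same way.

There are only countably many saddle orbits. So we can choose a compact set $P$ as in (H1), with $\nu(P\cap N)>0$, at every point of which (H3) holds for all $O\sim\nu$. Take $x_0\in N$ in the support of $\nu|_P$. Take a small box $B\subset N$ centred at $x_0$, with axes tangent to the unstable and stable arcs at $x_0$.

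For $x$ in a small compact neighbourhood $\Lambda_0$ of $x_0$ in $P$, the local stable and unstable arcs of $x$ contain a vertical graph $V(x)$ and a horizontal graph $H(x)$ through $x$. Property (1) follows from (H3).

Let $c(x)$ be the height of $H(x)$ at $u=0$. This function is continuous on $\Lambda_0$. Each of its level sets lies in one unstable manifold and is therefore null. Hence there are $x^\pm\in\Lambda_0$ for which
$$\{x\in\Lambda_0:\ c(x^-)<c(x)<c(x^+)\}\setminus\big(W^u(x^-)\cup W^u(x^+)\big)$$
has positive measure. Let $\Lambda$ be a compact subset of this set with positive measure. For $x\in\Lambda$, the graph $H(x)$ is disjoint from $H(x^-)$ and $H(x^+)$, so it lies strictly between them. Approximating $H(x^\pm)$ by means of (H3) gives (2).
\end{proof}

The next proposition is the key geometric step. It is the only place in the proof of Theorem \ref{VP} where the connectedness of the whole set $C$ is used.

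\begin{prop}\label{key}
Let $\nu\in\E^+$ and $O\sim\nu$, and let $\Lambda$ be as in Lemma \ref{box}. If a continuum $C$ does not capture $O$, then for every $K\in\Omega(C)$ the set $K\cap\Lambda$ meets at most three stable manifolds.
\end{prop}

\begin{proof}
Let $H^-$ and $H^+$ be the lower and upper horizontal graphs in Lemma \ref{box}(2). Suppose that $y_0,y_1,y_2,y_3\in K\cap\Lambda$ lie on distinct stable manifolds. The graphs $V(y_i)$ are then disjoint, and we number them from left to right.

By Lemma \ref{box}(1), there are vertical graphs $S$ and $S'$ that are arcs of $W^s(O)$, close to $V(y_0)$ and $V(y_2)$ respectively. We choose them so close that they are disjoint, $y_1$ is strictly between them, and $y_3$ is strictly to the right of $S'$.

Choose an infinite set $\cN\subset\mathbb N$ along which $f^nC\to K$, and points $z_n,z_n'\in f^nC$ with $z_n\to y_1$ and $z_n'\to y_3$. For large $n\in\cN$, let $D_n$ be the connected component of $f^nC\cap B$ that contains $z_n$.

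Since $f^nC$ does not cross $W^s(O)$, the continuum $D_n$ lies in the closed strip between $S$ and $S'$. So $z_n'\notin D_n$, and therefore $f^nC\not\subset B$. The boundary bumping theorem \cite[Chapter V]{Nad} says that each component of a nonempty proper closed subset of a continuum meets the relative boundary of that subset. Hence $D_n$ meets $\partial B$. As it stays in the strip, it meets the top or the bottom side.

After shrinking $\cN$, we may assume that $D_n$ always meets the top side; the other case is symmetric. Let $p'\in O$ be such that $H^+\subset W^u(p')$. Shrinking $\cN$ again, we may assume that $p=f^{-n}p'$ does not depend on $n\in\cN$.

Take any $y\in W^s(p)$, and an arbitrarily short arc $\Delta$ transverse to $W^s(p)$ at $y$. By (H4), for large $n\in\cN$ the set $f^n\Delta$ contains a horizontal graph $H_n$, and $H_n\to H^+$. For large $n$, the point $z_n$ lies below $H_n$, while the top side lies above $H_n$. So $D_n$ meets $H_n$. Thus $f^nC\cap f^n\Delta\ne\emptyset$, that is, $C\cap\Delta\neq\emptyset$.

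Since $C$ is closed, $y\in C$. We have shown that $W^s(p)\subset C$. This contradicts the assumption that $C$ does not capture $O$.
\end{proof}

\begin{cor}\label{equiv}
For a continuum $C$ and $\nu\in\E^+$, the following are equivalent.
\begin{enumerate}
\item $\nu(W^s(C))>0$.
\item $\nu(K)>0$ for some $K\in\Omega(C)$.
\item $C$ captures every saddle orbit $O\sim\nu$.
\item $C$ captures some saddle orbit $O\sim\nu$.
\end{enumerate}
\end{cor}

\begin{proof}
$(1)\Rightarrow(2)$. Let $f^{n_i}C\to K$ with $n_i\to\infty$. For $x\in W^s(C)$ we have $d(f^{n_i}x,K)\to0$. By invariance and Fatou's lemma, every neighbourhood of $K$ has measure at least $\nu(W^s(C))$. Hence so does $K$.

$(2)\Rightarrow(3)$. By ergodicity, $\nu(f^jK\cap\Lambda)>0$ for some $j$. Stable manifolds are null, so $f^jK\cap\Lambda$ meets infinitely many of them. Now apply Proposition \ref{key} to $f^jK\in\Omega(C)$.

The implication $(3)\Rightarrow(4)$ follows from (H2), and $(4)\Rightarrow(1)$ is Lemma \ref{capture}(2).
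\end{proof}

We denote by $\V(C)$ the set of $\nu\in\E^+$ that satisfy these conditions. It is a Borel set by condition (2), because $\nu\mapsto\max_{K\in\Omega(C)}\nu(K)$ is upper semicontinuous. Lemma \ref{capture}(1) and condition (2) give:
\begin{equation}\label{closure}
\text{if $C$ captures $O$, then every $\nu\in\E^+$ supported on $\HC(O)$ belongs to $\V(C)$.}
\end{equation}

\section{Proof of Theorem \ref{VP}}\label{sVP}

\subsection{The lower bound}

We transport an invariant measure to $C$ along stable manifolds.

\begin{lemma}\label{lower}
Let $C$ be compact, and let $\nu\in\E$ satisfy $\nu(W^s(C))>0$. Then there is a Borel probability measure $\mu$ with $\mu(C)=1$ and $\underline h_\mu(f)\ge h_\nu(f)$.
\end{lemma}

\begin{proof}
The Jankov--von Neumann theorem \cite[18.1]{Kec} gives a $\nu$-measurable map $\theta:W^s(C)\to C$ with $\theta(x)\in W^s(x)$. By the theorems of Lusin and Egorov, there is a compact set $A\subset W^s(C)$ with $\nu(A)>0$ on which $\theta$ is continuous and $d(f^kx,f^k\theta(x))\to0$ uniformly. Put $\mu=\theta_*\nu_A$, where $\nu_A$ is the normalized restriction.

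Given $\eps>0$, choose $N$ such that $d(f^kx,f^k\theta(x))<\eps$ for all $k\ge N$ and $x\in A$. If $x,x'\in A$, $n>N$ and $\theta(x')\in B_n(\theta(x),\eps)$, then $f^Nx'\in B_{n-N}(f^Nx,3\eps)$. Hence
$$\mu(B_n(\theta(x),\eps))\le\frac{\nu(B_{n-N}(f^Nx,3\eps))}{\nu(A)},\qquad\text{so}\qquad \underline h_\mu(\theta(x),\eps)\ge\underline h_\nu(f^Nx,3\eps).$$
Since $fB_n(x,\eps)\subset B_{n-1}(fx,\eps)$, we have $\underline h_\nu(x,\eps)\ge\underline h_\nu(fx,\eps)$. By ergodicity, $\underline h_\nu(\cdot,\eps)$ equals a constant $c(\eps)$ almost everywhere, and $c(\eps)\to h_\nu(f)$ by (E3). Therefore $\int\underline h_\mu(\cdot,\eps)\,d\mu\ge c(3\eps)$, and we let $\eps\to0$.
\end{proof}

\subsection{The upper bound}

A point $x$ is \emph{generic} for $\nu$ if $\frac1n\sum_{k<n}\delta_{f^kx}\to\nu$.

\begin{lemma}\label{zero}
Let $\nu\in\E$, and let $\cP$ be a finite Borel partition with $\nu(\partial\cP)=0$. Let $\sigma$ be a probability measure carried by a countable union of sets $W^s(x_i)$, where each $x_i$ is generic for $\nu$. Then $\frac1mH_\sigma(\cP^m)\to0$.
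\end{lemma}

\begin{proof}
Fix $\eta>0$. Choose $\rho>0$ such that the closed $\rho$-neighbourhood of $\partial\cP$ has $\nu$-measure less than $\eta$. By Egorov's theorem, there is a finite Borel partition $\{A_0,A_1,\dots,A_l\}$ of $M$ with $\sigma(A_0)<\eta$ such that, for $i\ge1$, one has $d(f^kx,f^kx_i)\to0$ uniformly in $x\in A_i$.

Let $i\ge1$. The times $k$ with $d(f^kx_i,\partial\cP)\le\rho$ have upper density less than $\eta$, because $x_i$ is generic. At all other large times, $f^kA_i$ lies in the ball of radius $\rho$ about $f^kx_i$. This ball is connected and misses $\partial\cP$, so it lies in one atom of $\cP$.

Conditioning on $\{A_0,\dots,A_l\}$ and using subadditivity, we obtain for large $m$
$$H_\sigma(\cP^m)\le\log(l+1)+2\eta m\log\#\cP .$$
As $\eta$ is arbitrary, the lemma follows.
\end{proof}

The following inequality gives the upper bound. It will also be used to prove Theorems \ref{exist} and \ref{length}.

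\begin{prop}\label{upper}
Let $C$ be a continuum and $\cN\subset\mathbb N$ an infinite set. For $n\in\cN$, let $\mu_n$ be a Borel probability measure with $\mu_n(C)=1$. Suppose that $\frac1n\sum_{k<n}f^k_*\mu_n$ converges along $\cN$ to a measure $\mu$, with ergodic decomposition $\mu=\int\nu\,d\tau(\nu)$. Then, for every finite Borel partition $\cP$ with $\mu(\partial\cP)=0$,
$$\limsup_{n\in\cN}\frac1nH_{\mu_n}(\cP^n)\le\int_{\V(C)}h_\nu(f)\,d\tau(\nu).$$
\end{prop}

\begin{proof}
Consider the homeomorphism $F(K,x)=(fK,fx)$ of $\mathcal C\times M$, and the measures
$$\hat\mu_n=\frac1n\sum_{k<n}\delta_{f^kC}\times f^k_*\mu_n .$$
Passing to a subsequence, we assume that the $\limsup$ is a limit and that $\hat\mu_n\to\hat\mu$. The measure $\hat\mu$ is $F$-invariant, its second marginal is $\mu$, and it is carried by the closed set
$$Y=\{(K,x):K\in\Omega(C),\ x\in K\}.$$
We regard partitions of either factor as partitions of the product. Let $\mathcal B$ be the $\sigma$-algebra of the first coordinate. For an $F$-invariant probability measure $\hat\nu$, put
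$$g(\hat\nu)=\lim_{m\to\infty}\frac1mH_{\hat\nu}(\cP^m\mid\mathcal B).$$
Fix an increasing sequence of finite Borel partitions $\mathcal Q_l$ of $\mathcal C$, with diameters tending to $0$ and with $\hat\mu$-null boundaries.

\smallskip
\emph{Step 1: $\lim\frac1nH_{\mu_n}(\cP^n)\le g(\hat\mu)$.}
Fix $m$. Cut $\{0,\dots,n-1\}$ into blocks of length $m$, starting from each of the $m$ possible offsets, and add the resulting inequalities. This gives
$$\frac1nH_{\mu_n}(\cP^n)\le\frac1{mn}\sum_{k<n}H_{f^k_*\mu_n}(\cP^m)+\frac{2m}{n}\log\#\cP .$$
The first marginal of $\delta_{f^kC}\times f^k_*\mu_n$ is a point mass, and conditional entropy is concave in the measure. Hence
$$\frac1n\sum_{k<n}H_{f^k_*\mu_n}(\cP^m)=\frac1n\sum_{k<n}H_{\delta_{f^kC}\times f^k_*\mu_n}(\cP^m\mid\mathcal Q_l)\le H_{\hat\mu_n}(\cP^m\mid\mathcal Q_l).$$
All boundaries involved are $\hat\mu$-null, so the right side tends to $H_{\hat\mu}(\cP^m\mid\mathcal Q_l)$. Letting $l\to\infty$ and then $m\to\infty$ proves the claim.

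\smallskip
\emph{Step 2: reduction to ergodic measures.}
Let $\hat\mu=\int\hat\nu\,d\hat\tau(\hat\nu)$ be the ergodic decomposition. By Pinsker's formula, $g(\hat\nu)$ is the decreasing limit of $h_{\hat\nu}(F,\cP\vee\mathcal Q_l)-h_{\hat\nu}(F,\mathcal Q_l)$. Both terms respect the ergodic decomposition, so
$$g(\hat\mu)=\int g(\hat\nu)\,d\hat\tau(\hat\nu).$$
Write $\nu$ for the second marginal of $\hat\nu$. It is ergodic, and its distribution under $\hat\tau$ is $\tau$. For $\hat\tau$-a.e.\ $\hat\nu$ we have $\hat\nu(Y)=1$ and $\nu(\partial\cP)=0$. Also $g(\hat\nu)\le h_\nu(f)$. It therefore remains to show that $g(\hat\nu)=0$ for such $\hat\nu$ when $\nu\in\E^+\setminus\V(C)$.

\smallskip
\emph{Step 3: measures outside $\V(C)$ contribute nothing.}
Take $O\sim\nu$. By Corollary \ref{equiv}, $C$ does not capture $O$. Let $\Lambda$ be as in Lemma \ref{box}, and let $G$ be the set of $\nu$-generic points in $\bigcup_{j\ge0}f^{-j}\Lambda$. Then $\nu(G)=1$.

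For $K\in\Omega(C)$, Proposition \ref{key} applies to every $f^jK$. So $K\cap G$ meets only countably many stable manifolds.

Disintegrate $\hat\nu=\int\delta_K\times\nu_K\,d\pi(K)$ over its first marginal $\pi$. For $\pi$-a.e.\ $K$, we have $K\in\Omega(C)$ and $\nu_K(K\cap G)=1$. Lemma \ref{zero} gives $\frac1mH_{\nu_K}(\cP^m)\to0$. By bounded convergence,
$$g(\hat\nu)=\lim_{m\to\infty}\int\frac1mH_{\nu_K}(\cP^m)\,d\pi(K)=0 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{VP}]
Put $h_*=\sup\{h_\nu(f):\nu\in\V(C)\}$. This is the first supremum in the statement. By Lemma \ref{lower}, \eqref{FH} and (E1),
$$h_*\le\hB(f,C)\le\hP(f,C)\le\htop(f,C).$$
Fix $\eps>0$, and let $\mu_n$ be equidistributed on an $(n,\eps)$-separated subset of $C$ of cardinality $s_n(\eps,C)$. Choose $\cN$ along which $\frac1n\log s_n(\eps,C)$ tends to its upper limit and $\frac1n\sum_{k<n}f^k_*\mu_n$ converges to a measure $\mu$. Take $\cP$ with diameter less than $\eps$ and $\mu(\partial\cP)=0$. Then $H_{\mu_n}(\cP^n)=\log s_n(\eps,C)$, and Proposition \ref{upper} gives
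$$\limsup_{n\to\infty}\frac1n\log s_n(\eps,C)\le h_* .$$
Hence $\htop(f,C)\le h_*$.

It remains to identify the second supremum. By (H2) and Corollary \ref{equiv}, each $\nu\in\V(C)$ is supported on $\HC(O)$ for an orbit $O$ captured by $C$. Conversely, if $C$ captures $O$, then \eqref{closure} and the classical variational principle give $\htop(f,\HC(O))\le h_*$.
\end{proof}

\section{Proof of Theorems \ref{smooth} and \ref{exist} and of Corollary \ref{cor}}\label{sexist}

In this section $Z=\bigcup_iC_i$, where the $C_i$ are continua. By (E1) and Theorem \ref{VP},
\begin{equation}\label{sigma}
\hB(f,Z)=\hP(f,Z)=\sup_ih(C_i)=\sup\Big\{h_\nu(f):\nu\in\bigcup_i\V(C_i)\Big\}.
\end{equation}
Since $W^s(Z)=\bigcup_iW^s(C_i)$, a measure $\nu\in\E^+$ satisfies $\nu(W^s(Z))>0$ exactly when it belongs to some $\V(C_i)$.

\begin{proof}[Proof of Theorem \ref{exist}]
Write $h=h(Z)$. The implication $(2)\Rightarrow(1)$ follows from Lemma \ref{lower} and \eqref{FH}. A measure $\mu$ as in (1) satisfies
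$$h=\underline h_\mu(f)\le\overline h_\mu(f)\le\hP(f,Z)=h,$$
so it is also of maximal packing entropy.

\smallskip
$(1)\Rightarrow(2)$. By (E2), we can restrict a measure of maximal Bowen entropy to one of the continua $C=C_i$. This gives a measure $\sigma$ with $\sigma(C)=1$ and $\underline h_\sigma(f)=h(C)=h$. Let $\mu=\int\nu\,d\tau(\nu)$ be a limit point of $\frac1n\sum_{k<n}f^k_*\sigma$.

Given $\eps>0$, take $\cP$ with diameter less than $\eps$ and $\mu(\partial\cP)=0$. The atom of $\cP^n$ containing $x$ lies in $B_n(x,\eps)$. By Fatou's lemma and Proposition \ref{upper} with $\mu_n=\sigma$,
$$\int\underline h_\sigma(x,\eps)\,d\sigma(x)\le\liminf_{n\to\infty}\frac1nH_\sigma(\cP^n)\le\int_{\V(C)}h_\nu(f)\,d\tau(\nu).$$
Letting $\eps\to0$, we see that the last integral is at least $h$. But $h_\nu(f)\le h$ on $\V(C)$. So $\tau$-a.e.\ $\nu$ belongs to $\V(C)$ and has entropy $h$, which proves (2).

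\smallskip
Now let $r\in\{2,3,\dots,\infty\}$ and $h>\lmin/r$. By \eqref{sigma}, there are $\nu_k\in\V(C_{i_k})$ with $h_{\nu_k}(f)\to h$. By (S1) and (H2), after passing to a subsequence, all the $\nu_k$ are related to one saddle orbit $O$ and converge to a measure $\mu$. Then $\supp\mu\subset\HC(O)$, and $C=C_{i_1}$ captures $O$.

Apply (S2) with $\lmin/r<\alpha<h$. The inequality $h\le\beta h_{\mu_1}(f)+(1-\beta)\alpha$ forces $\beta>0$ and $h_{\mu_1}(f)\ge h$. So $\mu_1$ is supported on $\HC(O)$, and it has an ergodic component $\nu$, also supported there, with $h_\nu(f)\ge h$. By \eqref{closure}, $\nu\in\V(C)$. Theorem \ref{VP} now gives
$$h\le h_\nu(f)\le\htop(f,\HC(O))\le h(C)\le h .$$
Thus (2) holds, and $h=\htop(f,\HC(O))$.

Finally, fix $\lmin/r<\chi'<\chi$. If $h\ge\chi$, the orbit $O$ above is related to a measure of entropy at least $\chi'$. By (S1), only finitely many classes $\HC(O)$ arise in this way. So $h$ takes only finitely many values in $[\chi,\infty)$.
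\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Combine \eqref{sigma} with Theorem \ref{exist} for $r=\infty$, where the threshold $\lmin/r$ is $0$.
\end{proof}

For Corollary \ref{cor} we need the following variant of the rectangle arguments of \cite{BCS,LT}. Transitivity means that some point has a dense forward orbit and a dense backward orbit.

\begin{lemma}\label{dense}
If $f$ is transitive and $O\sim\nu\in\E^+$, then $W^u(O)$ and $W^s(O)$ are dense in $M$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to treat $W^u(O)$. Suppose that the invariant open set $U=M\setminus\overline{W^u(O)}$ is nonempty. It contains a point $x$ with dense forward and backward orbits. For some $q\ge1$, the points $x$ and $f^qx$ are joined by a path $J\subset U$.

Almost every point is non-periodic, so there is an open set $N$ with $\nu(N)>0$ and $N\cap f^qN=\emptyset$. Apply Lemma \ref{box} in $N$. Since $\Lambda$ meets infinitely many stable manifolds, some point of $\Lambda$ lies strictly between two disjoint vertical graphs $S,S'$ that are arcs of $W^s(O)$. Let $H^\pm$ be the horizontal graphs of Lemma \ref{box}(2).

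Let $Q$ be the set of points strictly between $S$ and $S'$ and strictly between $H^-$ and $H^+$. It is a nonempty open subset of $N$, and $\partial Q\subset S\cup S'\cup H^-\cup H^+$.

The path $f^{-n}J$ never meets $H^\pm$, since it lies in $U$. For large $n$ it does not meet $S\cup S'$ either, because $f^n(S\cup S')$ approaches $O$ and $O\cap J=\emptyset$. Choose a large $n$ with $f^{-n}x\in Q$. Then $f^{-n}J\subset Q$, so $f^{q-n}x\in Q\cap f^qQ$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) If $h(Z)>0$, some $C_i$ captures an orbit $O$ related to a measure in $\E^+$. By Lemmas \ref{capture}(1) and \ref{dense}, finitely many members of $\Omega(C_i)$ cover $M$. By Corollary \ref{equiv}, $\V(C_i)=\E^+$. Both assertions now follow from \eqref{sigma} and Theorem \ref{exist}.

(2) If $fC=C$, then $\Omega(C)=\{C\}$. By Lemma \ref{capture}(1), whenever $C$ captures $O$, it contains $\HC(O)$ and one of $W^s(O)$, $W^u(O)$. The assertions follow from Theorem \ref{VP}.
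\end{proof}

\section{Proof of Theorem \ref{length}}\label{slength}

Write $h=h(\Gamma)$. Let $\delta,\eps,A$ be as in (S4). Since $\Gamma$ is covered by $s_n(\eps,\Gamma)$ balls $B_n(x,\eps)$, we have $\ell_n\le Ae^{\delta n}s_n(\eps,\Gamma)$. As $\delta$ is arbitrary,
\begin{equation}\label{up}
\limsup_{n\to\infty}\frac1n\log^+\ell_n\le\htop(f,\Gamma)=h .
\end{equation}
This settles the case $h=0$, so we assume $h>0$.

Order an $(n,\eps)$-separated subset of $\Gamma$ by parameter values. The piece of $\gamma$ between two consecutive points has length at least $\eps$ after applying some $f^k$ with $k<n$. Hence, for every $\eps>0$,
$$\sum_{k<n}\ell_k\ge\eps\,\big(s_n(\eps,\Gamma)-1\big).$$
By Theorem \ref{VP} we have $\hB(f,\Gamma)=h$. So \eqref{liminf} gives $\liminf\frac1n\log\sum_{k<n}\ell_k\ge h$.

Fix $\eta\in(0,1)$. By this inequality and \eqref{up}, for large $n$,
$$\sum_{k<n}\ell_k\ge e^{(1-\eta/2)hn}\qquad\text{and}\qquad\sum_{k<(1-\eta)n}\ell_k\le e^{(1-3\eta/4)hn}.$$
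So for large $n$ there is $k\in[(1-\eta)n,n)$ with $\ell_k\ge e^{(1-\eta)hn}$. Put $D=\max\{1,\sup\|Df^{-1}\|\}$. Then
$$\ell_n\ge D^{-(n-k)}\ell_k\ge D^{-\eta n}e^{(1-\eta)hn}.$$
Letting $\eta\to0$ proves that $\frac1n\log\ell_n\to h$. The statement about accumulation of growth rates follows from Theorem \ref{smooth}(2).

Now put $\mu_n=f^{-n}_*m_n$. This measure is carried by $\Gamma$, and
$$\frac1n\sum_{k<n}f^k_*\mu_n=\frac1n\sum_{k=1}^nf^{-k}_*m_n.$$
Let $\mu=\int\nu\,d\tau(\nu)$ be a limit point of this sequence. Given $\delta>0$, take $\eps,A$ from (S4), and a partition $\cP$ with diameter less than $\eps$ and $\mu(\partial\cP)=0$. Each atom of $\cP^n$ has $\mu_n$-measure at most $Ae^{\delta n}/\ell_n$. Hence
$$\liminf_{n\to\infty}\frac1nH_{\mu_n}(\cP^n)\ge h-\delta .$$
As $\delta$ is arbitrary, Proposition \ref{upper} gives $\int_{\V(\Gamma)}h_\nu(f)\,d\tau(\nu)\ge h$. So $\tau$-a.e.\ $\nu$ belongs to $\V(\Gamma)$ and has entropy $h$.

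For such a $\nu$, take $O\sim\nu$. Then $\Gamma$ captures $O$, and
$$h=h_\nu(f)\le\htop(f,\HC(O))\le h .$$
By (S3), $\nu$ is the measure of maximal entropy of $\HC(O)$. By (S1), only finitely many classes occur.

If $f$ is transitive, then $h=\htop(f)$ by Corollary \ref{cor}(1). By (S3), every limit point is then the unique measure of maximal entropy of $f$. \qed

\section{Construction of Example \ref{ex}}\label{sex}

(1) Take Smale's horseshoe diffeomorphism of $S^2$. The basin $U$ of its fixed sink is connected and dense. It has zero Bowen entropy, being a countable union of compact sets that converge uniformly to the sink.

By \cite[Theorem 1.4(2)]{WZ}, the horseshoe contains a Borel set $K$ of positive Bowen entropy with no measure of maximal Bowen entropy. The set $U\cup K$ is connected and has the same Bowen entropy as $K$. By (E2), a measure of maximal Bowen entropy for $U\cup K$ would give no mass to $U$. It would then be such a measure for $K$, which is impossible.

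\smallskip
(2) Buzzi \cite{Buz} constructed $C^r$ surface diffeomorphisms with no invariant measure of maximal entropy. By Theorem \ref{exist}, the continuum $M$ then has no measure of maximal Bowen entropy, invariant or not. In these examples the entropy can be arbitrarily close to $\lmin/r$; see \cite[Section 1.8]{BCS}.

\smallskip
(3) We use the mechanism of \cite[Example 1.2]{WZ}, with surfaces as fibres. Let $(f_t)_{t\in\mathbb R/\mathbb Z}$ be a smooth loop of $C^\infty$ diffeomorphisms of $S^2$, with $f_0=\mathrm{id}$ and $H=\max_t\htop(f_t)>0$. The function $t\mapsto\htop(f_t)$ is continuous \cite{Kat,New89}. Let $t^*\in(0,1)$ be the first parameter at which it equals $H$. Put $T(x,t)=(f_tx,t)$. The fibres $S^2\times\{t\}$ are continua whose entropies fill $[0,H]$.

Take $t_i\nearrow t^*$. By Theorem \ref{VP}, short arcs transverse to suitable stable manifolds give arcs $\Gamma_i\subset S^2$ with $\operatorname{diam}\Gamma_i\to0$ and $\hB(f_{t_i},\Gamma_i)\to H$. After passing to a subsequence, they converge to a point $x^*$.

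Join the end of $\Gamma_i\times\{t_i\}$ to the start of $\Gamma_{i+1}\times\{t_{i+1}\}$ by a short path along which $t$ increases strictly, and add the point $(x^*,t^*)$. The result is an arc $L$ with $\hB(T,L)=H$.

By the classical variational principle, $L\cap(S^2\times[0,t_i])$ has entropy at most $\max_{0\le t\le t_i}\htop(f_t)<H$. These sets, together with one point, cover $L$. By (E2), which holds in any topological dynamical system, $L$ has no measure of maximal Bowen entropy.

\end{document}
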